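# The origin of diffusion in non-chaotic maps: exact threshold and finite lifetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cecconi, del-Castillo-Negrete, Falcioni and Vulpiani gave numerical evidence that unit-slope maps with quenched disorder diffuse when a quasi-periodic forcing exceeds a threshold. We study these maps rigorously. For the model with $N$ random heights per half cell and forcing $(\kappa/N)\cos\alpha t$, the rescaled orbit converges, as $N\to\infty$, to a Brownian motion stopped at an independent exponential time. The diffusion coefficient and the trapping rate are explicit, and the rate vanishes exactly when $\kappa\ge\frac12\sin(\alpha/2)$. At fixed $N$, however, rare barriers confine every orbit, whatever the forcing amplitude. The same confinement occurs in the random staircase model under weak forcing. In these cases diffusion is a transient, and the asymptotic diffusion coefficient is zero.

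## I. Introduction

Deterministic chaos can produce Brownian motion, but observing Brownian motion says little about chaos. This became clear in the debate on the experiment of Ref. [1], whose signal was reproduced in simulations of the non-chaotic Ehrenfest wind-tree model [2].

To isolate the mechanism, Cecconi et al. [3] (see also [4]) introduced maps of the line with unit slope, $N$ micro-intervals per half cell, quenched disorder and a forcing $\varepsilon\cos\alpha t$. Their simulations showed normal diffusion above a threshold $\varepsilon_c\sim1/N$. They proposed that a finite-size instability, together with the suppression of periodic orbits, suffices for diffusion.

The rigorous results obtained since concern other systems. The slicer map is solvable and diffuses in the mean-square sense, but it uses cuts tuned to the distance from the origin [5]. The periodic wind-tree model is typically superdiffusive [6]. Specially constructed smooth systems of zero entropy obey the central limit theorem [7], and real-analytic examples with Brownian limits are now known [8].

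Closest to our problem is the work of Lutsko and Tóth [9]. They proved a disorder-averaged invariance principle for the three-dimensional random wind-tree model, in a joint low-density and diffusive limit. From them we borrow the strategy of revealing the disorder along the orbit and classifying recollisions. Their proof relies on transience, which fails on the line. To our knowledge, no limit theorem was known for the maps of Ref. [3].

Here we prove such a theorem, with the exact threshold. Two difficulties have to be overcome. A rough count gives about $\sqrt N$ recollisions in a time $N$, as large as the displacement itself, so their effects must be shown to cancel. Moreover, after a recollision the orbit may follow its own past for a long time. We also show that the two proposed ingredients do not suffice when $t\to\infty$ at fixed $N$.

Section II defines the models and states the results. Section III controls the recollisions. Section IV computes the trapping rate and constructs the barriers. Conclusions are drawn in Section V.

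## II. Non-chaotic models and their diffusive behavior

We write $[x]$ and $\{x\}$ for the integer and fractional parts of $x$, and $\|x\|$ for its distance to $\mathbb Z$. The dynamics is
$$x_{t+1}=[x_t]+F_{[x_t]}(\{x_t\})+\varepsilon\cos\alpha t,\qquad 0<\alpha<2\pi .\tag{1}$$
The maps $F_\ell$ of the different cells are independent and identically distributed. Each has unit slope on $N$ micro-intervals of $[0,1/2)$, and is extended by $F_\ell(1-v)=1-F_\ell(v)$. Ref. [3] makes two choices.

i) *Staircase model.* The interior points of $0=\xi_0<\dots<\xi_N=1/2$ are independent uniform points, put in order. On $[\xi_{n-1},\xi_n)$ one has $F_\ell(v)=v+(1+2a)\xi_n$.

ii) *Random-height model.* The micro-intervals have equal length $w=1/(2N)$. The values of $F_\ell$ at their midpoints, called heights, are independent and uniform on $[-\delta,1+\delta]$.

For the second model, with $\lambda$ a height and $\varepsilon=\kappa/N$, put
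$$p=\frac1{1+2\delta},\qquad D_0=\tfrac12\,\mathbb E\big([\lambda]^2\big),\qquad \kappa_c=\tfrac12\sin\frac\alpha2,\qquad b=\Big(1-\frac\kappa{\kappa_c}\Big)_+,$$
$$\rho=\sum_{k\ge1}\frac{p^kb^{k+1}}{k+1}=-\frac{\ln(1-pb)}p-b .\tag{2}$$
For $\delta\le1$ one has $D_0=\delta/(1+2\delta)$. We assume that for some $c>0$ and $\mu\ge1$,
$$\|q\alpha/2\pi\|\ge c\,q^{-\mu}\qquad(q=1,2,\dots).\tag{3}$$
This holds for almost every $\alpha$. It also holds for the two irrational frequencies of Ref. [3], namely the golden mean and $\alpha=1$ [10].

**Theorem 1.** *In the random-height model fix $\delta>0$, $\kappa>0$ and $\alpha$ satisfying (3). Let $\varepsilon=\kappa/N$, let $x_0$ be uniform in $[0,1)$, and let $N\to\infty$. Let $B$ be a standard Brownian motion and $\zeta$ an independent exponential time of rate $\rho$, with $\zeta=\infty$ if $\rho=0$.*

*i) In distribution, for uniform convergence on bounded intervals,*
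$$N^{-1/2}x_{[sN]}\ \Longrightarrow\ \sqrt{2D_0}\;B(\min(s,\zeta)).$$

*ii) If $\kappa<\kappa_c$, then with probability tending to one the orbit eventually stays in one cell forever. The position of this cell, divided by $\sqrt N$, converges to $\sqrt{2D_0}\,B(\zeta)$, a Laplace variable of variance $2D_0/\rho$.*

*iii) If $\kappa\ge\kappa_c$ and $N\le T_N\le N^{1+\eta}$, where $\eta=1/(20000\mu^2)$, then $T_N^{-1/2}x_{[sT_N]}\Rightarrow\sqrt{2D_0}\,B(s)$ on $[0,1]$.*

*These limits hold on average over the disorder. They also hold for quenched disorder, in the sense that the law generated by $x_0$ alone converges in probability.*

Taking the limits in the opposite order gives a different answer.

**Theorem 2.** *Fix $N\ge1$ and $\alpha\in(0,2\pi)$. Consider either the random-height model with any $\varepsilon\ge0$ and $\delta\ge0$, or the staircase model with $0<a\le1/4$ and $0\le\varepsilon<a\sin(\alpha/2)$. There are $C,c>0$, depending on these parameters, such that*
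$$\mathbb P\Big(\sup_{x_0\in[0,1)}\ \sup_{t\ge0}|x_t|>z\Big)\le Ce^{-cz}.$$
*In particular $D=\lim_{t\to\infty}\langle(x_t-x_0)^2\rangle/2t$ vanishes, both for almost every disorder and on average.*

The staircase range includes the values $a=0.23$, $\alpha=1$, $\varepsilon=0.1$ used in Ref. [3].

## III. Diffusion without chaos, rigorous results

We work in the setting of Theorem 1. Constants $C,c$ depend only on $\alpha,\delta,\kappa$, and "whp" means with probability tending to one. Set
$$L=\lceil N^{1/(200\mu)}\rceil,\quad u=N^\eta,\quad g=[u^{50}],\quad M=L^2,\quad E=L^4,$$
$$T=\lceil2Nu\rceil,\qquad K=\lceil u\sqrt N\rceil,\qquad Q=u^3\sqrt N .$$
Then $g^\mu\le L^{1/2}$, $L^{30\mu}\ll N^{1/4}$, $Tw\le Cu$ and $QKw\le Cu^4$.

We shall use Freedman's inequality [11]. If a martingale starts at zero, has increments bounded by $\Lambda$, and has total conditional variance at most $V$, then its modulus ever exceeds $z$ with probability at most $2\exp(-z^2/(2V+2\Lambda z))$.

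### A. Exploring the disorder

Put $X=x/w$ and call the micro-interval $[j,j+1)$ *vertex* $j$. It lies in cell $\ell(j)=[j/2N]$ and has height $\lambda_j$. Its mirror image in that cell is $j^*=2N(2\ell(j)+1)-1-j$, with height $1-\lambda_j$. Equation (1) becomes
$$X_{t+1}=X_t+H_{[X_t]}+G_{t+1}-G_t,$$
$$H_j=\frac{\ell(j)+\lambda_j}w-j-\frac12=-H_{j^*},\qquad G_t=r\sin\Big(\alpha t-\frac\alpha2\Big),\qquad r=\frac\kappa{2\kappa_c}.$$
Thus $Y_t=X_t-G_t$ moves only by the jumps $H_j$. From $j$ the orbit goes to a vertex within $A=2r+1$ of $j+H_j$. We draw an *edge* from $j$ (its tail) to each such vertex (its head).

**Stages and runs.** A pair $\{j,j^*\}$ is a *site*, and different sites carry independent heights. Let $0=t_1<t_2<\cdots$ be the times at which the orbit enters a new site, at vertex $j_n$ in cell $\ell_n$. Both $j_n$ and $j_n^*$ have *index* $n$, and together they form site $n$.

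*Stage* $n$ reveals $\lambda_{j_n}$ and follows the orbit until $t_{n+1}$. Given the history $\mathcal F_{n-1}$ of the earlier stages, $\lambda_{j_n}$ is uniform. Hence $J_n=[\lambda_{j_n}]$ is centered with variance $2D_0$, and the *landing point* $Z_n=X_{t_n+1}$ is uniform on an interval of length $1/(pw)$.

The vertices occupied at the times $t_n<t<t_{n+1}$ form *run* $n$. An infinite run ends the exploration. We consider at most $T$ stages, and only edges between explored vertices. All explored cells satisfy $|\ell|\le CT$.

**Zones and contacts.** The *zone* $U_n$ consists of the sites having a vertex within $3A$ of $j_n+H_{j_n}$ or of $j_n^*+H_{j_n^*}$. Let $U_0$ consist of site 1. The *parent* of a site is the index from which it was first entered, and the parent of site 1 is 0. Every explored site lies in its parent's zone.

Stage $n$ is *degenerate* if $\lambda_{j_n}$ is within $10Aw$ of $\frac12\mathbb Z\cup\{-\delta,1+\delta\}$. A non-degenerate jump from vertex $j$ changes the cell by exactly $[\lambda_j]$.

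Stage $n$ is a *contact* if it is degenerate or if $U_n$ meets an earlier zone. Zones of non-contacts are therefore pairwise disjoint.

If $n$ is not a contact, its run is empty and no edge leads from site $n$ to an index $\le n$. The only edges from indices $\le n$ into site $n+1$ are then $j_n\to j_{n+1}$ and, when $J_n=0$, $j_n^*\to j_{n+1}^*$. We call these *chain edges*, and a path made of them a *chain*. A single vertex counts as a chain. Each vertex begins, and ends, at most one chain of a given length.

All other edges are *special*. Each belongs to one contact $n$, and is either *backward* (tail of index $n$, head of index $\le n$) or *forward* (tail of index $\le n$, head of index $n+1$).

**Marks.** Index 0 is marked from the start. At the end of a contact $n$ we mark $n$, and also every non-contact $m<n$ whose zone meets $U_n$ or contains site $n+1$. The definitions give four facts:

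- A contact creates at most $C$ marks.
- If two zones meet, both indices are marked.
- The parent of site $k$ is either $k-1$ or marked.
- Both ends of a special edge have index within 1 of a mark.

The *halo* $\mathcal H_n$ is the set of integers within $2M$ of a mark made before stage $n$. A contact $n$ is *ordinary* if it is non-degenerate, if $n\notin\mathcal H_n$, and if every $m<n$ whose zone meets $U_n$ or contains site $n+1$ satisfies $m\notin\mathcal H_n$ and $n-m>2M$. Other contacts are *exceptional*.

**Regular runs.** Run $n$ is *regular* if it is of one of the following kinds.

a) It is a chain, possibly empty, that avoids site $n$.

b) It avoids site $n$, has fewer than $M$ vertices, and leaves one of its first $L$ vertices by a special edge.

c) It begins with a chain of $k<L$ vertices ending in site $n$, with $n\notin\mathcal H_n$. Moreover, it either has at most $L^{11\mu}$ vertices or is a *trap*. A trap repeats forever the cycle $j_m^*,\dots,j_n^*,j_m,\dots,j_n$, where $m=n-k+1$, inside one cell.

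Runs of kinds b) and c) come from exceptional contacts. Indeed, the parent of the landing site lies in $\mathcal H_n$ in the first case, and within $L$ of $n$ in the second.

### B. The finite-size instability

The instability proposed in Ref. [3] takes the following quantitative form.

**Lemma 1.** *Whp the following holds for every chain with $k\ge L$ vertices and first index $m$. For each $t$, the points whose orbit started at time $t$ follows the chain lie in an interval of length $Ck^{-1}\ln^2N$. There are no such points unless*
$$\|(t-t_m)\alpha/2\pi-\beta\|\le Ck^{-1}\ln^2N,\tag{4}$$
*where $\beta=0$ for $j_m,j_{m+1},\dots$ and $\beta=1/2$ for the mirror chain.*

*Proof.* An orbit $X'_i$ following $j_m,j_{m+1},\dots$ makes the same jumps $H$ as the original one. Hence
$$X'_i-X_{t_m+i}=\mathbf z\cdot\mathbf e_i,\qquad \mathbf e_i=(1,\cos i\alpha,\sin i\alpha),$$
for a vector $\mathbf z$ with $|(z_2,z_3)|=2r|\sin((t-t_m)\alpha/2)|$. For a mirror chain, first reflect $X'$ in the center of the cell. This reverses its forcing and replaces the last sine by a cosine. In both cases
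$$\{Z_{m+i-1}\}+\mathbf z\cdot\mathbf e_i\in[0,1]\qquad(1\le i<k).\tag{5}$$
It suffices to show that (5) forces $|\mathbf z|\le\sigma:=k^{-1}\ln^2N$.

Since $\alpha\notin\pi\mathbb Z$, three consecutive $\mathbf e_i$ are linearly independent, uniformly in $i$. So there is $c_0>0$ such that every unit vector has $|\mathbf z^0\cdot\mathbf e_i|\ge2c_0$ for at least one of any three consecutive $i$.

Fix a finite $c_0/2$-net of the unit sphere. Suppose $|\mathbf z|>\sigma$, and let $\mathbf z^0$ be the net point closest to $\mathbf z/|\mathbf z|$. For at least $[(k-1)/3]$ values of $i$, determined by $\mathbf z^0$, the number $\mathbf z\cdot\mathbf e_i$ has a prescribed sign and modulus at least $c_0\sigma$. By (5), the corresponding $\{Z_{m+i-1}\}$ avoid prescribed intervals of length $c_0\sigma$.

Each $\{Z_n\}$ has conditional density between $1/2$ and $2$. This event therefore has probability at most $e^{-c\ln^2N}$. Sum over the net and over $m,k\le T$. ∎

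By (3), the times satisfying (4) are more than $g$ apart, because $cg^{-\mu}\gg L^{-1}\ln^2N$.

Let $\tau$ be the first stage at whose end one of the following properties fails.

- **P1.** The conclusion of Lemma 1 holds, and every sum of at most $g$ consecutive $J_n$ has modulus at most $g^{2/3}$.
- **P2.** No cell has hosted more than $K$ stages.
- **P3.** There have been at most $Q$ contacts, and at most $u^3$ from any one cell.
- **P4.** There have been at most $E$ exceptional contacts.
- **P5.** All runs have been regular.

We shall prove that whp no failure occurs in $T$ stages. All counts below refer to stages $n\le\tau$, and we bound expected counts by summing conditional probabilities.

Lemma 1 and Freedman's inequality show that whp P1 does not fail.

By P2, each stage is a contact with conditional probability at most $CKw$. The expected number of contacts is thus at most $CTKw=o(Q)$. Within one cell the conditional probabilities sum to at most $Cu^2$. By Markov's and Freedman's inequalities, whp P3 does not fail.

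The halo contains at most $CMQ$ indices.

**Lemma 2.** *The conditional probabilities of landing in prescribed subsets of length at most $y$ of a given vertex sum to at most $CKwy$. Those of beginning a run with a given explored chain of $k\ge L$ vertices sum to at most $CKwu^{-10}/k$.*

*Proof.* The landing density is $pw$, and at most $CK$ stages start close enough to reach the vertex. This gives the first bound.

For the second, only stages with $t_n+1$ satisfying (4) contribute. We count them in two groups.

If stages $n,\dots,n+g-1$ precede $\tau$ and are non-contacts, they occur at consecutive times and within $Cg^{2/3}$ cells of the first vertex of the chain. These blocks are disjoint for different contributing $n$. By P2 there are at most $CKg^{-1/3}$ of them.

Any other contributing $n$ is among the last $g$ stages, or is followed within $g$ stages by a contact at most $Cg$ cells away. By P3 there are at most $Cg^2u^3\ll Kg^{-1/3}$ such $n$.

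Each contributing stage has probability at most $Cwk^{-1}\ln^2N$, and $g^{-1/3}\ln^2N\le u^{-10}$ for large $N$. ∎

Both bounds hold for each history. They may therefore be summed over all the vertices or chains that eventually appear.

### C. Recollisions

Call two special edges *linked* if a chain of at most $M$ vertices leads from the head of the first to the tail of the second. We begin by counting linked edges.

An ordinary contact $n$ owns at most $C$ special edges, whose ends are within 1 of its own marks. Marks of different ordinary contacts are more than $2M$ apart. The backward edges of $n$ have heads of index at most $n-2M$, and its forward edges have heads of index $n+1$. Consequently, two linked edges of ordinary contacts must be a backward edge followed by a forward edge of the same contact. No linked triple consists of such edges only.

A site lies in at most $E+2$ zones, since all but the first two of these belong to exceptional contacts. So exceptional contacts own at most $CE^2$ edges in total. Any $M$ consecutive indices therefore meet at most $CE^2$ special edges. It follows that
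$$\#\{\text{special edges}\}+\#\{\text{linked pairs}\}\le CQ,\qquad \#\{\text{linked triples}\}\le CE^6 .\tag{6}$$
Repeated edges are allowed in these counts.

**Lemma 3.** *Whp neither P5 nor P4 fails.*

*Proof.* Follow run $n$ until it first reaches site $n$, if it does. This portion depends only on $Z_n$ and $\mathcal F_{n-1}$. Each of the following six events has expected count $o(1)$.

1. *The run begins with a chain of at least $L$ vertices ending at the tail of a special edge.* Lemma 2 bounds the count by $CQKwu^{-10}\ln N$.

2. *It begins with a chain of $k\ge L$ vertices ending in site $n$.* Here $t-t_m=k$ in (4), so for each $\beta$ the possible $k$ are more than $g$ apart. The count is at most $CTwg^{-1}\ln^3N$.

3. *It uses three special edges within its first $M$ vertices.* By (6) there are at most $CME^6$ possible landing vertices. The count is at most $CKwME^6$.

4. *It has $M$ vertices and uses one or two special edges among them, the first leaving one of its first $L$ vertices.* By (6) there are at most $CLQ$ such paths. Each contains a chain of at least $M/3$ vertices, so by Lemma 1 the landing points that follow it have measure at most $CM^{-1}\ln^2N$. The count is at most $CLQKwM^{-1}\ln^2N$.

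5. *It reaches site $n$ within $M$ vertices, after one or two special edges.* Then $n\in\mathcal H_n$, and for each such $n$ there are at most $CME^4$ landing vertices. The count is at most $CM^2QE^4w$.

6. *It begins with a chain of fewer than $L$ vertices ending in site $n$, and $n\in\mathcal H_n$.* The count is at most $CMQLw$.

Outside these events the run is of kind a) or b), or else it begins as in c). We now analyze this last case.

*The loop is isolated.* The indices $m-1,\dots,n-1$ are unmarked. For each such $i$, the only explored site in $U_i$ is therefore site $i+1$.

All possible successors of $j_n$ lie within $2A$ of the landing vertex. They belong to $U_{m-1}$ and to the same half cell as the landing vertex, which is thus the only explored one. If the landing vertex is $j_m^*$, the whole chain lies in one cell, and by reflection the only explored successor of $j_n^*$ is $j_m$.

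Until it ends, the run therefore circles either $j_m,\dots,j_n$ or the mirror cycle described in c).

*Direct cycles.* Each turn shifts $Y$ by $d=H_{j_m}+\dots+H_{j_n}$, so there are at most $1+A/|d|$ turns. For given $n$ and $k$, the probability that $|d|<L^{-2}$ is at most $CwL^{-2}$. The sum over $n$ and $k$ is $O(u/L)$. Whp these runs thus have at most $CL^3$ vertices.

*Mirror cycles.* Here the jumps cancel exactly, so $Y$ has period $2k$. The run never ends if each of the $2k$ values of $Y$ lies inside the *window* $[j+r,j+1-r]$ of its vertex $j$. Windows are empty when $r>1/2$.

For given $n$ and $k$, the probability of such a loop with some value within $L^{-3}$ of $\mathbb Z\pm r$ is at most $CwkL^{-3}$. To see this, use the density of the earlier landings for the first $k$ values, and that of $Z_n$ for the others. The sum over $n$ and $k$ is again $O(u/L)$.

So whp, unless the run is a trap, some value misses its window by at least $L^{-3}$. By Dirichlet's theorem and (3), some $q\le L^4$ satisfies
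$$cL^{-5\mu}\le\|2kq\alpha/2\pi\|\le L^{-4}.$$
Along any progression of step $2k$, the forcing $G_t$ therefore comes within $L^{-3}$ of both $r$ and $-r$ in a time $CL^{5\mu+5}\le L^{11\mu}$. The run has ended by then. This proves the assertion about P5.

*Exceptional contacts.* Contacts with $n\in\mathcal H_n$, or with $U_n$ meeting the zone of an index in $\mathcal H_n$, have expected count at most $CMQKw$. Degenerate stages, and those whose zone meets one of the last $2M$ zones, have expected count at most $CTMw$.

Any other exceptional contact with a regular run has a nonempty run of kind a). Let $k$ be its last index. Site $n+1$ lies in $U_k$, and also in some $U_m$ with $m\in\mathcal H_n$ or $n-m\le2M$. If $m\ne k$, these zones meet and $k$ is marked. In either case $k\in\mathcal H_n$ or $n-k\le2M$.

Sum over the length of the chain, using Lemmas 1 and 2. The two possibilities contribute at most $CMQKwL$ and $CTMLw$. The total expected count is $O(L^3u^4)=o(E)$, and Markov's inequality finishes the proof. ∎

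### D. Cancellation of the recollision displacements

Put $\Delta_n=\ell_{n+1}-\ell_n$.

**Lemma 4.** *Whp, the finite runs before $\tau$ have total length $o(N)$, and each has length $o(\sqrt N)$. Moreover, for all $n<\tau$ with a finite run,*
$$\Big|\sum_{i\le n}s_i(\Delta_i-J_i)\Big|\le C\sqrt N\,u^{-6},\tag{7}$$
*both for $s_i\equiv1$ and for $s_i=\operatorname{sgn}(\ell_i-\ell)$, simultaneously for all $\ell$.*

*Proof.* Let $k_n$ be the number of vertices in the longest chain with which run $n$ begins. There are at most $2T$ chains of each length, so Lemma 2 gives
$$\mathbb E\sum_n(k_n-L)_+\le CTKwu^{-10}\ln N .$$
Whp this sum is therefore at most $\sqrt Nu^{-6}$. The assertions about lengths follow, since $LQ=o(N)$ and $EL^{11\mu}\ll N^{1/4}$.

Let $\psi_n$ be the sum of $[\lambda_j]$ over the first $\min(k_n,L)$ vertices of the run, omitting a vertex of index $n$. For a non-contact, $\Delta_n=J_n$ and $\psi_n=0$. For an ordinary contact all the heights involved are non-degenerate, so
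$$|\Delta_n-J_n-\psi_n|\le C(k_n-L)_+ .$$
An exceptional contact adds an error of at most $CL^{11\mu}$. It remains to bound $\sum s_i\psi_i$.

Fix a cell $\ell$ and a time $t$. Consider the points of $[(\ell-\delta)/w,(\ell+1+\delta)/w]$ whose orbit started at time $t$ follows a chain of at most $L$ vertices ending at $j_m$. Let $W_m(\ell,t)$ be their measure, minus the corresponding measure for $j_m^*$.

The actual landing interval is a bounded translate of this one, and $[\lambda_{j_m^*}]=-J_m$. Hence
$$\mathbb E(\psi_n\mid\mathcal F_{n-1})=pw\sum_{m<n}J_mW_m(\ell_n,t_n+1)+O(Lw).\tag{8}$$

The weight $W_m(\ell,t)$ is known before $J_m$ is revealed. For fixed $\ell$ and $t$, the sum in (8) is therefore a martingale. Moreover $|W_m|\le2L$, and by P2 at most $CKL$ weights are nonzero.

Before $\tau$ only times $t\le2T^2$ and cells $|\ell|\le CT$ occur. By Freedman's inequality and a union bound, whp all these martingales stay below $(KL^3)^{1/2}\ln N$ in modulus. Consequently
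$$\sum_n\big|\mathbb E(\psi_n\mid\mathcal F_{n-1})\big|\le N^{1/4}L^2 .$$

Finally, the martingale $\sum s_i\big(\psi_i-\mathbb E(\psi_i\mid\mathcal F_{i-1})\big)$ has increments at most $CL$ and total variance at most $CL^2TKw$. Whp it also stays below $N^{1/4}L^2$ in modulus, for every $\ell$. This proves (7). ∎

Only P2 is left. With $s_i=\operatorname{sgn}(\ell_i-\ell)$, convexity gives the discrete Tanaka inequality
$$|\ell_{i+1}-\ell|\ge|\ell_i-\ell|+s_i\Delta_i+\mathbf 1_{\{\ell_i=\ell\}}|\Delta_i| .$$
Sum it, and apply (7) and Freedman's inequality. Whp, for every $\ell$ and $n<\tau$,
$$\sum_{i\le n,\ \ell_i=\ell}|\Delta_i|\le\Big|\sum_{i\le n}\Delta_i\Big|+\Big|\sum_{i\le n}s_i\Delta_i\Big|\le C\sqrt T\ln N=o(K).$$

On the other hand, each stage is a non-contact with $J_i\neq0$ with conditional probability at least $(1-p)/2$. If cell $\ell$ hosted $K$ stages before $\tau$, the left side would exceed $(1-p)K/4$, except with probability $Ce^{-cK}$. So whp P2 does not fail either.

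**We conclude that whp P1–P5 hold throughout the $T$ stages.**

## IV. Periodic orbits and barriers

### A. The trapping rate

By P5, the only infinite runs are the mirror cycles. The forcing sweeps an interval of length $2r$, so such a cycle can persist only in windows of width $1-2r$. This is the origin of the threshold $r=1/2$, that is, $\kappa=\kappa_c$.

To compute the rate, let $V_n$ be the number $w(Z_n-G_{t_n+1})-\ell_n$, reduced modulo $1+2\delta$ into $[-\delta,1+\delta)$. Before reduction it is $\lambda_{j_n}$ plus an $\mathcal F_{n-1}$-measurable shift of size at most $Aw$.

The $V_n$ are therefore exactly independent and uniform. If the exploration ends, we continue them by independent copies. At non-degenerate stages there is no reduction and $[V_n]=J_n$.

For $n>k$ set
$$y_0=\{V_{n-k}\}/w,\qquad y_i=V_{n-k+i}/w\quad(1\le i\le k),\qquad d=y_k+y_0-2N .$$
Let $\mathcal A_{n,k}$ be the event that, for every $0\le i<k$, one has $y_i\in[0,2N)$ and both $y_i$ and $y_i-d$ lie in the window of vertex $[y_i]$.

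Suppose stages $n-k,\dots,n-1$ are non-contacts. Measured from the left end of the cell, the values of $Y$ along the mirror cycle are $y_i$ and $2N-y_i+d$. Up to a null event, $\mathcal A_{n,k}$ then says exactly that stage $n$ closes a trap of period $2k$.

Given $y_0,\dots,y_{k-1}$, the variable $d$ has density $pw$ on $[-1,1]$. For fixed $d$, the condition on $y_0$ has probability $(b-|d|)_+(1+O(w))$. Each of the other $k-1$ conditions has probability $p(b-|d|)_+$. Hence
$$\mathbb P(\mathcal A_{n,k})=(1+O(w))\,wp^k\!\int(b-|d|)_+^k\,\mathrm dd=\frac{1+O(w)}N\,\frac{p^kb^{k+1}}{k+1}.\tag{9}$$

*Proof of Theorem 1.* Let $n_*$ be the trapping stage, and put $S_n=\sum_{i\le n}[V_i]$. Degenerate stages are exceptional, so $S_n=\sum_{i\le n}J_i+O(E)$. By Lemma 4, whp and uniformly for $t\le Nu$,
$$x_t=S_{n(t)}+o(\sqrt N),\qquad n(t)=\min(t,n_*)+o(N).\tag{10}$$
If $b=0$, the probability (9) vanishes and whp there is no trap. Part iii), and part i) in this case, then follow from Donsker's theorem.

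Now let $b>0$. Fix $s_0$ and $k_0$, and consider $n\le s_0N$. The events with $k>k_0$ have total probability at most $Cs_0p^{k_0}$.

For $k\le k_0$, the event $\mathcal A_{n,k}$ occurs together with a contact among the previous $k$ stages with probability $O(Kw^2)$. The sum of these probabilities tends to zero. So, outside a set of probability $Cs_0p^{k_0}+o(1)$, the stage $n_*$ is the first $n$ for which some $\mathcal A_{n,k}$ with $k\le k_0$ occurs.

Two distinct events of this family occur together with probability $O(w^2)$. If their $n$ differ, each requires its last variable to fall in an interval of length $2w$. If their $n$ agree, two earlier variables must also be $O(w)$-close modulo 1.

Split the indices into blocks of length $m=[N^{1/4}]$. Discard the events that straddle two blocks, which have total probability $o(1)$. Let $\Sigma$ be the sum of the $[V_i]$ in a block, and $I$ the indicator that one of its events occurs. Since $|\Sigma|/\sqrt N\to0$ uniformly, (9) gives
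$$\mathbb E\,e^{i\theta\Sigma/\sqrt N+i\varphi I}=1+\frac mN\Big(-D_0\theta^2+\rho_{k_0}(e^{i\varphi}-1)+o(1)\Big),$$
where $\rho_{k_0}$ is the partial sum of (2).

The blocks are independent, and Donsker's theorem gives tightness of the rescaled walk. The walk and the counting process thus converge jointly to a Brownian motion and an independent Poisson process of rate $\rho_{k_0}$. Letting $k_0\to\infty$ and using (10) proves i). Letting also $s_0\to\infty$ proves ii).

For the quenched statement, explore two orbits in the same disorder, one after the other, from independent initial points. Insert between them a marked index that plays the role of index 0. The second initial site lies outside all earlier zones with probability $1-O(Kw)$.

No chain crosses the inserted index. Apply P2, P3, the separation of times in Lemma 2 and the Tanaka inequality to each orbit separately. Every other count in Section III changes only by a constant factor.

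The two orbits are then described by (10) with two independent sequences $(V_n)$, so their limits are independent. Hence the average over $x_0$ of any bounded continuous functional has a disorder variance tending to zero. ∎

### B. Barriers at fixed $N$

Confinement by rare regions is a familiar mechanism in one dimension. What has to be shown is that such regions survive both the forcing and the antisymmetry of the cells. Write (1) as
$$x_{t+1}=x_t+h(x_t)+\gamma_{t+1}-\gamma_t,\qquad \gamma_t=R\sin\Big(\alpha t-\frac\alpha2\Big),\qquad R=\frac\varepsilon{2\sin(\alpha/2)} .$$

*Proof of Theorem 2.* It suffices to find a finite block of cells that, with positive probability, no orbit coming from the left can cross. Reflection gives the same in the other direction. Disjoint blocks are independent, so the distances to the first barriers have exponential tails.

*Random heights.* Put $y_t=x_t-\gamma_t+\sup_s\gamma_s$. Then $y_{t+1}=y_t+h(x_t)$ and $y_t-2R\le x_t\le y_t$.

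The phases $\alpha t$ are either periodic or those of a minimal rotation. So there is $m$ such that any $m$ consecutive times include one with $x_t>y_t-1/8$.

Let $\sigma=\min(w/4,1/(16m))$ and $\ell_0=\lceil2R+\delta+2\rceil$. With positive probability,
$$-2\sigma\le h\le-\sigma\ \text{ on }[0,1/2),\qquad |h|\le\sigma/m\ \text{ on }[-\ell_0,0).$$
Take an orbit starting to the left of $-\ell_0$, and suppose $t$ is the first time with $y_t>3/8$. Since $|h|\le1+\delta$, a step from $x<-\ell_0$ ends at $y<0$. Every other step before $t$ changes $y$ by at most $2\sigma$.

Going backwards from $t$, the preceding $m$ values of $y$ therefore lie in $(1/4,3/8]$. At one of these times $x\in(1/8,3/8]$, and $y$ decreases by at least $\sigma$. Each of the other steps increases $y$ by at most $\sigma/m$. Thus $y_t<y_{t-m}\le3/8$, a contradiction.

*Staircase.* Now $2R<a\le1/4$. Put
$$y_t=x_t-\gamma_t,\qquad \bar h=\tfrac12+a,\qquad \sigma=\frac{a-2R}3,\qquad \beta=\tfrac12-a-R\ \ge R+3\sigma .$$
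With positive probability, the cells $-1,0,1$ all have $\xi_1>1/2-\sigma$. On their left halves one then has $\bar h-2\sigma<h\le\bar h$.

First, an orbit with $|y_t|<\beta$ stays in $(-1,1)$ forever. Indeed, if $x_t\ge0$, then $x_t<1/2-a$ lies in the first micro-interval of cell 0, and
$$\tfrac12+\sigma=\bar h-2\sigma-2R<x_{t+1}<\beta+\bar h+R=1 .$$
So $x_{t+1}$ lies in the mirror micro-interval, and $y_{t+2}=y_t$. The case $x_t<0$ is symmetric. In the same way, $|y_t-1|<\beta$ confines the orbit to $(0,2)$.

Steps are shorter than 1, and those from the right half of cell $-1$ go left. An orbit first entering $[0,\infty)$ therefore comes from the left half of cell $-1$. On entering it has $-R\le y_t<a+R$, and $x_t$ lies in the left half of cell 0.

If $y_t<\beta$, the orbit is confined. Otherwise
$$-R-2\sigma<y_{t+1}-1<2a+R-\tfrac12\le R,$$
so $|y_{t+1}-1|<\beta$ and it is again confined. ∎

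## V. Conclusions and remarks

For the random-height model, the picture proposed in Ref. [3] is correct when $N$ grows together with the observation time. The finite-size instability prevents the orbit from following its past for long. The forcing removes the mirror-symmetric periodic orbits at exactly
$$\varepsilon_c=\frac{\sin(\alpha/2)}{2N},$$
which is about $0.240/N$ for $\alpha=1$.

Below the threshold, the limiting process has mean square displacement $2D_0(1-e^{-\rho s})/\rho$. Near it, $\rho\simeq\frac p2(1-\kappa/\kappa_c)^2$, so the rescaled localization length $\sqrt{2D_0/\rho}$ diverges as $(\kappa_c-\kappa)^{-1}$. At and above the threshold, diffusion outlives the time scale $N$ by a power of $N$.

At fixed $N$ the two ingredients are not sufficient, since independent disorder eventually produces a barrier. The barriers constructed here have probability at most exponentially small in $N$, so Theorem 2 does not conflict with the simulations.

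Several questions remain open. Theorem 1 gives convergence in distribution, and we have not proved convergence of the second moment. It does not cover the staircase model, for which the threshold was measured in Ref. [3], nor $\delta=0$, nor amplitudes independent of $N$. Theorem 2 does not cover disorder with a short spatial period. Finally, $\eta$ is not optimized, and the true lifetime of diffusion above the threshold is unknown.
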